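\documentclass[nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{A quantum-memory-assisted entropic certainty relation and the optimal upper bound on shareability of quantum discord}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum discord is not monogamous, but entropic uncertainty relations limit how it can be shared. The known limits depend on a choice of observables and do not say how large the shared discord can be. In this work, that value is determined. First, we prove an upper bound on the uncertainty of a random measurement in the presence of a quantum memory. It implies that every tripartite state obeys $D_A(\rho_{AB})+D_A(\rho_{AC})\le 2[S(A)-Q(A)]-\frac12[S(A|B)+S(A|C)]$, where $Q$ is the subentropy. For every state of $A$, the supremum of the left-hand side is shown to be exactly $2[S(A)-Q(A)]$. The largest violation of discord monogamy follows: it is $S(A)-2Q(A)$ for pure states and $S(A)-Q(A)$ in general. Finally, the result is generalized to any number $N\ge2$ of memories, where the optimal bound is $N[S(A)-Q(A)]$.
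\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle forbids sharp predictions for the outcomes of incompatible measurements \cite{Heisenberg}. Its information-theoretic form is the entropic uncertainty relation (EUR) \cite{Deutsch,Uffink}. For observables $X$ and $Z$ with eigenbases $\{|x_i\rangle\}$ and $\{|z_j\rangle\}$, the Shannon entropies of the outcomes satisfy
\begin{equation}
H(X)+H(Z)\ge q_{MU},\qquad q_{MU}=-\log\max_{i,j}|\langle x_i|z_j\rangle|^2 .
\end{equation}
Throughout, $\log$ is taken to base $2$, all systems are finite dimensional, and $d$ is the dimension of the measured system $A$.

An observer who holds a quantum memory $B$ can predict better. This is described by the quantum-memory-assisted entropic uncertainty relation (QMA-EUR) \cite{Renes,Berta},
\begin{equation}\label{berta}
S(X|B)+S(Z|B)\ge q_{MU}+S(A|B).
\end{equation}
Here $S(A|B)=S(\rho_{AB})-S(\rho_B)$, and $S(X|B)$ is the same quantity for the post-measurement state $\rho_{XB}=\sum_i\proj{x_i}\otimes\langle x_i|\rho_{AB}|x_i\rangle$. When Bob guesses $X$ from $B$ and Charlie guesses $Z$ from a second memory $C$, one has \cite{Dolat}
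\begin{equation}\label{tri}
S(X|B)+S(Z|C)\ge q_{MU}+\tfrac12\,[S(A|B)+S(A|C)].
\end{equation}
The last term is non-negative because of strong subadditivity (SSA) \cite{Lieb}, in the form
\begin{equation}\label{ssa}
S(A|B)+S(A|C)\ge0 .
\end{equation}

QMA-EURs are closely tied to quantum discord (QD) \cite{Pati}. Hu and Fan \cite{HuFan} used the bipartite relation to bound the QD that $A$ can share with two other parties. Dolatkhah, Mohammadi and Haseli \cite{DMH} obtained a further bound from the tripartite relation and extended it to many parties. Since then, QMA-EURs have been tightened repeatedly and extended to many measurements and memories \cite{Wu,ZhangFei,Xu,ZhangMUB}. However, a bound on QD derived in this way contains the uncertainties $S(X|B)$, $S(Z|C),\dots$ themselves, with a positive sign, and they have to be evaluated state by state. To eliminate them one needs an \emph{upper} bound on the uncertainty. Bounds of that kind are called certainty relations \cite{Sanchez}.

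In this paper, a certainty relation with quantum memory is proved for a randomly chosen basis. It extends the subentropy bound of Jozsa, Robb and Wootters \cite{JRW} from classical to quantum memories. From it we obtain a bound on the shareability of QD that involves no observables, and we show that it gives the exact supremum of the shared QD for every state of $A$ and every number $N\ge2$ of memories. To our knowledge this supremum was not known even for a qubit.

Section~II recalls QD, the earlier bounds and the subentropy. Section~III contains the certainty relation, the optimal bound, examples and the multipartite case. Section~IV concludes.

\section{Quantum discord}

The QD of $\rho_{AB}$, with the measurement made on $A$, is \cite{Ollivier,Henderson}
\begin{equation}
D_A(\rho_{AB})=I(A:B)-J_A(\rho_{AB}),\qquad J_A(\rho_{AB})=\sup_X I(X:B),
\end{equation}
where $I(A:B)=S(A)-S(A|B)$ is the mutual information and $I(X:B)=H(X)-S(X|B)$ is the Holevo quantity. The supremum runs over all POVMs on $A$. Our upper bounds on QD use only orthonormal bases, so they also hold, and remain optimal, if QD is defined with projective measurements. Discarding an unmeasured system cannot increase QD:
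\begin{equation}\label{mono}
D_A(\rho_{AB})\le D_A(\rho_{A:BC}).
\end{equation}
Indeed, $I(X:BC)-I(X:B)\le I(A:BC)-I(A:B)$ for every $X$, by data processing.

The standard bound that is free of observables is $D_A(\rho_{AB})\le\min\{S(A),I(A:B)\}$; see Ref.~\cite{HuFan}. Given only $\rho_A$, it limits the shared QD to $2S(A)$. The bound of Hu and Fan \cite{HuFan} is
\begin{equation}\label{hufan}
D_A(\rho_{AB})+D_A(\rho_{AC})\le S(A)+\delta_T,
\end{equation}
with $\delta_T=S(X|B)+S(Z|B)-q_{MU}-S(A|B)$. The main result of Ref.~\cite{DMH} is
\begin{equation}\label{dmh}
D_A(\rho_{AB})+D_A(\rho_{AC})\le S(A)+\Delta_1+\Delta_2,
\end{equation}
where
\begin{equation}
\Delta_2=-\tfrac12\,[S(A|B)+S(A|C)]\le0,\qquad
\Delta_1=S(X|B)+S(Z|C)-q_{MU}+\Delta_2\ge0 .
\end{equation}

Our bound is expressed through the subentropy. If $\rho_A$ has eigenvalues $\lambda_1,\dots,\lambda_d$, it is
\begin{equation}
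Q(A)=-\sum_{k=1}^d\frac{\lambda_k^{\,d}\,\log\lambda_k}{\prod_{l\ne k}(\lambda_k-\lambda_l)},
\end{equation}
understood as a limit when eigenvalues coincide or vanish. It is zero for pure states and positive otherwise. Let $\langle\cdot\rangle$ denote the average over a Haar-random orthonormal basis $X$ of $A$, and put
\begin{equation}
C_d=\Big(\frac12+\frac13+\dots+\frac1d\Big)\log e .
\end{equation}
Two known facts will be used \cite{Wootters,JRW}; see also Ref.~\cite{Datta}.
\begin{itemize}
\item[(F1)] For every $\rho_A$, one has $\langle H(X)\rangle=Q(A)+C_d$.
\item[(F2)] For every $\rho_A$, there is a probability measure on pure states with mean $\rho_A$, the Scrooge ensemble, such that the mutual information between the state drawn and the outcome of any POVM is at most $Q(A)$.
\end{itemize}
Consider a state with a classical memory, $\rho_{AB}=\sum_kp_k\proj{\phi_k}\otimes\proj{k}$. Then (F1) gives $\langle I(X:B)\rangle=Q(A)$, which is the argument of Ref.~\cite{JRW}, and hence $D_A(\rho_{AB})\le S(A)-Q(A)$. This inequality fails for general quantum memories, since a pure entangled state has $D_A(\rho_{AB})=S(A)$. We will show that it always holds on average over two memories.

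\section{Certainty relation with quantum memory and shareability of QD}

We begin with the certainty relation, from which all the bounds on QD will follow.

\begin{theorem}\label{thm1}
For any bipartite state $\rho_{AB}$,
\begin{equation}\label{cert}
\langle S(X|B)\rangle\le C_d-\log\frac{1+2^{-S(A|B)}}{2}\le C_d+\frac12\,S(A|B).
\end{equation}
\end{theorem}

The proof needs three lemmas on Gaussian vectors. Let $R$ be an auxiliary system, and let $\Sigma=\sum_a\proj{\phi_a}$ be a positive semidefinite operator on $BR$, of arbitrary trace, with marginals $\Sigma_B$ and $\Sigma_R$. Let $g_a$ be independent complex random variables with density $\pi^{-1}e^{-|z|^2}$, and define
\begin{equation}
|\psi\rangle=\sum_ag_a|\phi_a\rangle,\qquad P_B=\Tr_R\proj{\psi},\qquad P_R=\Tr_B\proj{\psi}.
\end{equation}
The law of $|\psi\rangle$ depends only on its covariance $\Sigma$. The operators $P_B$ and $P_R$ have the same nonzero eigenvalues, and $\E P_Y=\Sigma_Y$. Here and below, $Y$ runs over $\{B,R\}$.

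The first lemma uses Gaussian integration by parts followed by a comparison with the commuting case. This idea comes from proofs of the noncommutative Khintchine inequality \cite{Buchholz,Tropp}.

\begin{lemma}\label{lem1}
For every $\Sigma\ge0$,
\begin{equation}\label{stein}
\E\Tr\big(I-e^{-P_B}\big)\le\frac12\sum_Y\E\Tr\big(\Sigma_Y\,e^{-P_Y}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $K_a$ be the coefficient matrix of $|\phi_a\rangle$ in a product basis, and put $M=\sum_ag_aK_a$. Then $P_B=MM^\dagger$ and $P_R=(M^\dagger M)^T$. Define
\begin{equation}
\Phi=\int_0^1e^{-sMM^\dagger}M\,ds=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,(MM^\dagger)^kM .
\end{equation}
Since $\Phi M^\dagger=I-e^{-P_B}$, we have $\Tr(I-e^{-P_B})=\sum_a\bar g_a\Tr(K_a^\dagger\Phi)$. The Wirtinger derivatives of $M$ and $M^\dagger$ are $\partial M/\partial g_a=K_a$ and $\partial M^\dagger/\partial g_a=0$. Therefore
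\begin{equation}
\frac{\partial\Phi}{\partial g_a}=\sum_{j,l\ge0}\frac{(-1)^{j+l}}{(j+l+1)!}\,(MM^\dagger)^jK_a(M^\dagger M)^l
=\int_0^1e^{-sMM^\dagger}K_a\,e^{-(1-s)M^\dagger M}\,ds,
\end{equation}
where $\int_0^1s^j(1-s)^l\,ds=j!\,l!/(j+l+1)!$ was used. The function $\Phi$ and its first derivatives grow at most polynomially, so the integration by parts formula $\E[\bar g_aF]=\E[\partial F/\partial g_a]$ applies. Together with the identity $\Tr(K_a^\dagger LK_aL')=\langle\phi_a|L\otimes L'^{\,T}|\phi_a\rangle$, it gives
\begin{equation}
\E\Tr\big(I-e^{-P_B}\big)=\E\int_0^1\Tr\Big[\Sigma\,\big(e^{-sP_B}\otimes e^{-(1-s)P_R}\big)\Big]ds .
\end{equation}
The operators $P_B\otimes I$ and $I\otimes P_R$ commute. By the weighted arithmetic--geometric mean inequality,
\begin{equation}
e^{-sP_B}\otimes e^{-(1-s)P_R}\le s\,e^{-P_B}\otimes I+(1-s)\,I\otimes e^{-P_R}.
\end{equation}
Taking the trace against $\Sigma\ge0$ and integrating over $s$ proves Eq.~\eqref{stein}.
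\end{proof}

The right-hand side of Eq.~\eqref{stein} still contains the random operators $P_Y$. They will be removed by a maximum principle. For $x\ge0$, let
\begin{equation}
u(x)=\int_0^x\frac{1-e^{-y}}{y}\,dy .
\end{equation}
This function is smooth and concave, and $0\le u(x)\le\min\{x,\,1+\ln(1+x)\}$.

\begin{lemma}\label{lem2}
Let $\theta_B,\theta_R>0$ with $\theta_B+\theta_R=1$. For every $\Sigma\ge0$,
\begin{equation}\label{UV}
\E\Tr u(P_B)\le\sum_Y2\theta_Y^2\,\Tr\ln\Big(I+\frac{\Sigma_Y}{2\theta_Y}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left- and right-hand sides by $U(\Sigma)$ and $V(\Sigma)$. Since $u(0)=0$, we have $\Tr u(P_B)=\Tr u(P_R)$. Fix $\epsilon>0$.

We first show that $U-(1+\epsilon)V$ attains its maximum on the cone $\Sigma\ge0$. Both functions are continuous. For $U$ this follows from dominated convergence, after writing $|\psi\rangle=\sqrt\Sigma\,|g\rangle$ with a standard Gaussian vector $|g\rangle$. Concavity of $\Tr u(\cdot)$ gives $U(\Sigma)\le\Tr u(\Sigma_Y)$ for each $Y$, and $u(x)\le2+\ln[1+x/(2\theta_Y)]$. As $U\ge0$ and $\sum_Y2\theta_Y^2\ge1$, it follows that $U\le V+c_0$, with a constant $c_0$ independent of $\Sigma$. Hence $U-(1+\epsilon)V\le c_0-\epsilon V$, which tends to $-\infty$ as $\Tr\Sigma\to\infty$. So a maximizer exists.

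Let $\Sigma$ be a maximizer, and define
\begin{equation}
G_Y=\tfrac12(I+\Sigma_Y),\qquad G=G_B\otimes I+I\otimes G_R,\qquad \Sigma(t)=e^{tG/2}\,\Sigma\,e^{tG/2}.
\end{equation}
The operator $\Sigma(t)$ lies in the cone for all real $t$. It is the covariance of $(e^{tG_B/2}\otimes e^{tG_R/2})|\psi\rangle$. A dot will denote the derivative along this curve at $t=0$.

The factor acting on $Y$ changes $\Tr u(P_Y)$ at the rate $\Tr[G_YP_Yu'(P_Y)]=\Tr[G_Y(I-e^{-P_Y})]$. This rate is bounded by $\Tr G_Y$ along the whole curve, so we may differentiate under the expectation. Adding the contributions of the two factors, we find
\begin{align}
\dot U&=\frac12\sum_Y\E\Tr\big[(I+\Sigma_Y)(I-e^{-P_Y})\big]\nonumber\\
&=\Tr\Sigma+\E\Tr\big(I-e^{-P_B}\big)-\frac12\sum_Y\E\Tr\big(\Sigma_Ye^{-P_Y}\big)\;\le\;\Tr\Sigma, \label{Udot}
\end{align}
where the last step is Lemma~\ref{lem1}.

Next, regard $T_Y=I+\Sigma_Y/(2\theta_Y)$ as operators on $BR$. They are positive definite and commute with each other, and $G=\sum_Y\theta_YT_Y$. The gradient of $V$ at $\Sigma$ is $W=\sum_Y\theta_YT_Y^{-1}$. It commutes with $G$, and $WG\ge I$ by the arithmetic--harmonic mean inequality. Thus
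\begin{equation}\label{Vdot}
\dot V=\tfrac12\Tr[W(G\Sigma+\Sigma G)]=\Tr(WG\Sigma)\ge\Tr\Sigma .
\end{equation}

At the maximizer, Eqs.~\eqref{Udot} and \eqref{Vdot} give $0=\dot U-(1+\epsilon)\dot V\le-\epsilon\Tr\Sigma$. Hence $\Sigma=0$, and the maximum is $0$. So $U\le(1+\epsilon)V$ on the whole cone, and $\epsilon\to0$ yields Eq.~\eqref{UV}.
\end{proof}

\begin{lemma}\label{lem3}
Let $\kappa=(1-\gamma)\log e$, where $\gamma$ is Euler's constant. If $\Tr\Sigma=1$, then
\begin{equation}\label{gauss}
\E\Tr(P_B\log P_B)\ge\kappa+\log\frac{2^{-S(\Sigma_B)}+2^{-S(\Sigma_R)}}{2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be an exponential random variable with mean $1$, so that $\E[\xi\log\xi]=\kappa$. We have $\E\,u(x\xi)=\ln(1+x)$, because both sides vanish at $x=0$ and have derivative $1/(1+x)$. Put $L_Y=\xi\,\Sigma_Y/(2\theta_Y)$. Lemma~\ref{lem2}, applied to $t\Sigma$ with $t>0$, then reads
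\begin{equation}\label{scaled}
\E\Tr u(tP_B)\le\sum_Y2\theta_Y^2\,\E\Tr u(tL_Y).
\end{equation}
The first moments of the two sides agree:
\begin{equation}\label{first}
\E\Tr P_B=1=\sum_Y2\theta_Y^2\,\E\Tr L_Y .
\end{equation}
The function $u(t)/t$ decreases from $1$ to $0$, so Frullani's integral gives
\begin{equation}\label{frullani}
\int_0^\infty\big[u(tx)-x\,u(t)\big]\frac{dt}{t^2}=-x\ln x\qquad(x\ge0).
\end{equation}
Subtract $u(t)$ times Eq.~\eqref{first} from Eq.~\eqref{scaled} and integrate against $dt/t^2$. For fixed $x$ the integrand of Eq.~\eqref{frullani} has constant sign, so its absolute value integrates to $|x\ln x|$. This has finite expectation on the eigenvalues of $P_B$ and $L_Y$, and Fubini's theorem applies. After multiplying by $-\log e$, we obtain
\begin{equation}
\E\Tr(P_B\log P_B)\ge\sum_Y2\theta_Y^2\,\E\Tr(L_Y\log L_Y)=\kappa-\sum_Y\theta_Y\big[S(\Sigma_Y)+\log(2\theta_Y)\big].
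\end{equation}
The choice $\theta_Y=2^{-S(\Sigma_Y)}/(2^{-S(\Sigma_B)}+2^{-S(\Sigma_R)})$ gives Eq.~\eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $|\Psi\rangle_{ABR}$ purify $\rho_{AB}$, and let $|g\rangle=\sum_{a=1}^dg_a|a\rangle$ be a standard Gaussian vector of $A$. Then $|\psi\rangle=\langle g|\Psi\rangle$ is a Gaussian vector of $BR$ with covariance $\Sigma=\rho_{BR}$, and $P_B=\langle g|\rho_{AB}|g\rangle$.

Write $|g\rangle=\sqrt r\,|x\rangle$. The unit vector $|x\rangle$ is uniformly distributed. The variable $r$ is independent of it and has density $r^{d-1}e^{-r}/\Gamma(d)$. Hence $\E\,r=d$ and
\begin{equation}
\E[r\log r]=\frac{\Gamma'(d+1)}{\Gamma(d)}\log e=d\,(C_d+\kappa).
\end{equation}
With $\omega_x=\langle x|\rho_{AB}|x\rangle$, we have $P_B=r\,\omega_x$ and $\E\Tr\omega_x=1/d$. Each of the $d$ vectors of a Haar-random basis is distributed as $|x\rangle$, so
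\begin{equation}
\E\Tr(P_B\log P_B)=d\,\E\Tr(\omega_x\log\omega_x)+C_d+\kappa=-\langle S(\rho_{XB})\rangle+C_d+\kappa .
\end{equation}
Since $S(\rho_R)=S(\rho_{AB})$, Lemma~\ref{lem3} gives
\begin{equation}
\langle S(\rho_{XB})\rangle\le C_d-\log\frac{2^{-S(\rho_B)}+2^{-S(\rho_{AB})}}{2}.
\end{equation}
Subtracting $S(\rho_B)$ proves the first inequality in Eq.~\eqref{cert}. The second follows from $(1+2^{s})/2\ge2^{s/2}$, valid for all real $s$.
\end{proof}

By (F1), equality holds throughout Eq.~\eqref{cert} for all states $\sum_kp_k\proj{\phi_k}\otimes\proj{k}$. Applying the theorem to $\rho_{AB}$ and $\rho_{AC}$ turns the tripartite QMA-EUR, Eq.~\eqref{tri}, into a two-sided relation.

\begin{corollary}
If a fixed pair of observables $X,Z$ is rotated by a Haar-random unitary, then every tripartite state satisfies
\begin{equation}
q_{MU}\le\big\langle S(X|B)+S(Z|C)\big\rangle-\tfrac12\,[S(A|B)+S(A|C)]\le2C_d .
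\end{equation}
\end{corollary}

We can now state the main result.

\begin{theorem}\label{thm2}
For any bipartite state,
\begin{equation}\label{bip}
D_A(\rho_{AB})\le S(A)-Q(A)-\log\frac{1+2^{S(A|B)}}{2}\le S(A)-Q(A)-\frac12\,S(A|B).
\end{equation}
Consequently, for any tripartite state,
\begin{equation}\label{main}
D_A(\rho_{AB})+D_A(\rho_{AC})\le2\,[S(A)-Q(A)]+\Delta_2
\end{equation}
and
\begin{equation}\label{expo}
2^{D_A(\rho_{AB})}+2^{D_A(\rho_{AC})}\le2\cdot2^{S(A)-Q(A)} .
\end{equation}
\end{theorem}

\begin{proof}
The best measurement is at least as good as a random basis. With (F1), this gives
\begin{equation}
J_A(\rho_{AB})\ge\langle H(X)\rangle-\langle S(X|B)\rangle\ge Q(A)+\log\frac{1+2^{-S(A|B)}}{2},
\end{equation}
where the last step is Theorem~\ref{thm1}. Subtracting this from $I(A:B)=S(A)-S(A|B)$, and using $(1+2^s)/2\ge2^{s/2}$ again, proves Eq.~\eqref{bip}. Adding the same bound for $\rho_{AC}$ proves Eq.~\eqref{main}.

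Finally, let $s=S(A|B)$. By Eq.~\eqref{ssa}, $S(A|C)\ge-s$. Exponentiating the first inequality of Eq.~\eqref{bip} for both pairs, we get
\begin{equation}
2^{D_A(\rho_{AB})}+2^{D_A(\rho_{AC})}\le2^{S(A)-Q(A)}\Big(\frac{2}{1+2^{s}}+\frac{2}{1+2^{-s}}\Big),
\end{equation}
and the last factor equals $2$.
\end{proof}

Equation~\eqref{main} has the form of Eq.~\eqref{dmh}, with the same SSA term $\Delta_2$. The observable-dependent term $\Delta_1$ is replaced by $S(A)-2Q(A)$, which depends only on the spectrum of $\rho_A$. On a particular state, well-chosen observables can make $\Delta_1$ the smaller of the two. The combined bound
\begin{equation}\label{combined}
D_A(\rho_{AB})+D_A(\rho_{AC})\le S(A)+\min\{\Delta_1,\;S(A)-2Q(A)\}+\Delta_2
\end{equation}
is never weaker than Eq.~\eqref{dmh}. The second example below shows that it can be strictly stronger for all $X$ and $Z$ at once. Moreover, no smaller function of $\rho_A$ can replace $2[S(A)-Q(A)]$, as we now show.

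\begin{theorem}\label{thm3}
For every state $\rho_A$,
\begin{equation}\label{sup}
\sup\,\big[D_A(\rho_{AB})+D_A(\rho_{AC})\big]=2\,[S(A)-Q(A)],
\end{equation}
where the supremum is over all extensions $\rho_{ABC}$ of $\rho_A$, with $B$ and $C$ of any finite dimension. The supremum over pure extensions is the same.
\end{theorem}

\begin{proof}
The upper bound follows from Eq.~\eqref{main} and $\Delta_2\le0$. For the lower bound we copy a classical label, as in Ref.~\cite{Streltsov}, and take that label from the Scrooge ensemble of $\rho_A$.

Fix $\epsilon>0$, and partition the pure states of $A$ into finitely many measurable cells of small diameter. Let $p_k$ be the Scrooge probability of cell $k$, and let $\rho_k$ be the mean state in that cell; cells with $p_k=0$ are dropped. Each $\rho_k$ is close to a pure state, so $S(\rho_k)\le\epsilon$ if the cells are small enough. The state
\begin{equation}\label{scrooge}
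\rho_{ABC}=\sum_kp_k\,\rho_k\otimes\proj{k}_B\otimes\proj{k}_C
\end{equation}
extends $\rho_A$, and $I(A:B)=S(A)-\sum_kp_kS(\rho_k)\ge S(A)-\epsilon$. The label $k$ is a function of the state drawn from the Scrooge ensemble. By (F2) and data processing, $J_A(\rho_{AB})\le Q(A)$. Therefore
\begin{equation}\label{lower}
D_A(\rho_{AB})=D_A(\rho_{AC})\ge S(A)-Q(A)-\epsilon .
\end{equation}
To obtain a pure extension, purify the state \eqref{scrooge} and give the purifying system to Charlie. By Eq.~\eqref{mono}, neither discord decreases.
\end{proof}

These results also settle how far the monogamy of QD \cite{Giorgi,Prabhu,Streltsov} can fail. Let
\begin{equation}
\nu=D_A(\rho_{AB})+D_A(\rho_{AC})-D_A(\rho_{A:BC}).
\end{equation}
References~\cite{HuFan,DMH} bound $\nu$ under the condition $S(A)=-S(A|BC)$, which includes all pure states. The first inequality below needs no such condition.

\begin{corollary}\label{cor}
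Every tripartite state satisfies
\begin{equation}\label{nu1}
\nu\le S(A)-Q(A)+\tfrac12\Delta_2 .
\end{equation}
If $S(A)=-S(A|BC)$, then
\begin{equation}\label{nu2}
\nu\le S(A)-2Q(A)+\Delta_2 .
\end{equation}
For every $\rho_A$, the supremum of $\nu$ is $S(A)-Q(A)$ over all extensions and $S(A)-2Q(A)$ over pure extensions.
\end{corollary}

\begin{proof}
By Eq.~\eqref{mono}, $\nu\le\frac12[D_A(\rho_{AB})+D_A(\rho_{AC})]$, so Eq.~\eqref{main} gives Eq.~\eqref{nu1}. If $S(A)=-S(A|BC)$, then $D_A(\rho_{A:BC})=S(A)$ \cite{Xi,HuFan}, and Eq.~\eqref{main} gives Eq.~\eqref{nu2}. The same fact and Theorem~\ref{thm3} give the supremum over pure extensions. For the state \eqref{scrooge}, $\rho_{ABC}$ is obtained from $\rho_{AB}$ by the isometry $|k\rangle\mapsto|kk\rangle$. All three discords are therefore equal, and Eq.~\eqref{lower} gives $\nu\ge S(A)-Q(A)-\epsilon$.
\end{proof}

The optimal bounds in terms of the dimension follow from
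\begin{equation}\label{dim}
S(A)-Q(A)\le C_d,\qquad S(A)-2Q(A)\le2C_d-\log d .
\end{equation}
The first inequality is (F1) combined with $H(X)\ge S(A)$. The second is (F1) combined with Eq.~\eqref{berta}, for a trivial memory and a randomly rotated pair of mutually unbiased bases. Both are equalities for $\rho_A=I/d$. Thus the QD that a $d$-level system can share with two parties has supremum $2C_d$. For a qubit this is $\log e\approx1.443$ bits, and the violation of monogamy by pure states has supremum $\log e-1\approx0.443$ bits.

\subsection{Examples}

In the following three examples $A$ is a qubit. If $\lambda_\pm$ are the eigenvalues of $\rho_A$, the definition of $Q$ gives
\begin{equation}\label{qubit}
S(A)-Q(A)=\frac{\lambda_+\lambda_-}{\lambda_+-\lambda_-}\log\frac{\lambda_+}{\lambda_-}.
\end{equation}

\subsubsection{GHZ states}

Consider $(|e_0\rangle|00\rangle+|e_1\rangle|11\rangle)/\sqrt2$, where $\{|e_0\rangle,|e_1\rangle\}$ is an orthonormal basis of $A$. Here $\Delta_2=0$, and Eq.~\eqref{main} gives $\log e$ for every such basis. If it is the eigenbasis of $Z$, and $X$ is unbiased to $Z$, then $\delta_T=\Delta_1=0$. In that case Eqs.~\eqref{hufan} and \eqref{dmh} give the smaller value $1$.

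On the other hand, for any fixed $X$ and $Z$, the Bloch axis of the basis can be chosen orthogonal to the axes of both. Then $S(X|B)=S(Z|B)=S(Z|C)=1$, and $\delta_T=\Delta_1=2-q_{MU}\ge1$. So no fixed pair of observables in Eq.~\eqref{hufan} or \eqref{dmh} yields a universal limit below the trivial $2$ bits.

\subsubsection{A state on which the new bound is tighter for all observables}

Let $|\phi_1\rangle,\dots,|\phi_4\rangle$ have the Bloch vectors $\mathbf r_k=(\pm1,\pm1,1)/\sqrt3$, and take
\begin{equation}
\rho_{ABC}=\frac14\sum_{k=1}^4\proj{\phi_k}\otimes\proj{k}_B\otimes\proj{k}_C .
\end{equation}
Then $S(A|B)=S(A|C)=0$ and $\lambda_\pm=(1\pm1/\sqrt3)/2$, so that $S(A)\approx0.7440$. By Eq.~\eqref{qubit}, the bound \eqref{main} equals
\begin{equation}
\frac{1}{\sqrt3}\log(2+\sqrt3)\approx1.097 .
\end{equation}

Now let $X$ be any observable, with unit Bloch vector $\mathbf n$, and put $y_k=\mathbf n\cdot\mathbf r_k$. Then
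\begin{equation}
\frac14\sum_ky_k^2=\frac13,\qquad \frac14\sum_ky_k^4=\frac{3-2(n_1^4+n_2^4+n_3^4)}{9}\le\frac{7}{27}.
\end{equation}
For $|y|\le1$, the binary entropy $h$ satisfies
\begin{equation}
1-h\Big(\frac{1+y}{2}\Big)=\sum_{m\ge1}\frac{\log e}{2m(2m-1)}\,y^{2m}\le C_2\,y^2+(1-C_2)\,y^4,
\end{equation}
because the coefficients are positive and sum to $1$. It follows that
\begin{equation}
S(X|B)=\frac14\sum_kh\Big(\frac{1+y_k}{2}\Big)\ge\frac{20-\log e}{27}.
\end{equation}
The same estimate holds for $S(Z|B)=S(Z|C)$, and $q_{MU}\le1$. Hence $\delta_T=\Delta_1\ge(13-2\log e)/27\approx0.3746$. Both Eq.~\eqref{hufan} and Eq.~\eqref{dmh} therefore give more than $1.118$, however $X$ and $Z$ are chosen.

\subsubsection{Symmetric states}

Let $B$ and $C$ consist of $n-1$ qubits each, and let $\rho_{ABC}$ be maximally mixed on the symmetric subspace of all $2n-1$ qubits. Then $\rho_A=I/2$, while $\rho_{AB}$ and $\rho_B$ are maximally mixed on symmetric subspaces of dimensions $n+1$ and $n$. Thus $\Delta_2=-\log(1+1/n)$.

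Expanding $\rho_{AB}$ in Dicke states shows that the outcome $|0\rangle$ on $A$ leaves $B$ with the eigenvalues $2j/[n(n+1)]$, $j=1,\dots,n$. By rotational invariance, every rank-one outcome leaves the same spectrum. Rank-one POVMs suffice in $J_A$, so
\begin{equation}
D_A(\rho_{AB})=D_A(\rho_{AC})=\log n-\frac{2}{n(n+1)}\sum_{j=1}^nj\log j .
\end{equation}
The Euler--Maclaurin formula gives $\sum_{j=1}^nj\ln j=\frac12n(n+1)\ln n-\frac14n^2+O(\ln n)$. Since $2[S(A)-Q(A)]=\log e$, we find
\begin{equation}
D_A(\rho_{AB})+D_A(\rho_{AC})=2\,[S(A)-Q(A)]+\Delta_2+O\Big(\frac{\log n}{n^2}\Big).
\end{equation}
The error is of smaller order than $\Delta_2\sim-(\log e)/n$. So the coefficient of the SSA term is optimal as well: Eq.~\eqref{main} becomes false if $\Delta_2$ is replaced by $c\,\Delta_2$ with any constant $c>1$.

\subsection{Generalization}

The multipartite bound of Ref.~\cite{DMH} needs one observable for each memory. Theorems~\ref{thm2} and \ref{thm3} extend to this setting without any.

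\begin{theorem}\label{thm4}
For any state $\rho_{AB_1\dots B_N}$ with $N\ge2$,
\begin{equation}\label{multi}
\sum_{i=1}^ND_A(\rho_{AB_i})\le N\,[S(A)-Q(A)]-\frac12\sum_{i=1}^NS(A|B_i)\le N\,[S(A)-Q(A)].
\end{equation}
At most one of the $N$ discords can exceed $S(A)-Q(A)$. For every $\rho_A$, the supremum of the left-hand side over all extensions is $N[S(A)-Q(A)]$.
\end{theorem}

\begin{proof}
Summing Eq.~\eqref{bip} over the memories gives the first inequality. Summing Eq.~\eqref{ssa} over all pairs of memories gives $(N-1)\sum_iS(A|B_i)\ge0$, and hence the second. Two discords above $S(A)-Q(A)$ would contradict Eq.~\eqref{main}. For the supremum, take the state $\sum_kp_k\,\rho_k\otimes\proj{k}^{\otimes N}$, with $p_k$ and $\rho_k$ as in Eq.~\eqref{scrooge}. Each of its $N$ discords satisfies Eq.~\eqref{lower}.
\end{proof}

For $N=1$ the largest QD is $S(A)$, attained by a purification of $\rho_A$. The optimal QD per memory therefore drops by $Q(A)$ when a second memory is added, and does not drop again for any larger $N$.

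\section{Conclusion}

We proved a certainty relation for a random measurement in the presence of a quantum memory, and applied it to the shareability of QD. The resulting bound keeps the SSA term of Ref.~\cite{DMH}, with a coefficient that cannot be increased, and replaces the observable-dependent term by $S(A)-2Q(A)$. For every $\rho_A$ and every $N\ge2$, the total QD that $A$ can share with $N$ parties has supremum $N[S(A)-Q(A)]$. Fully separable states already approach this value, so entanglement does not raise it. The largest violation of monogamy is $S(A)-2Q(A)$ for pure states and $S(A)-Q(A)$ in general. These suprema allow memories of arbitrary finite dimension. The exact maximum for memories of fixed dimension, or for a fixed nonzero value of $\Delta_2$, is not determined here.

\end{document}
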